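\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lrad}{L^2_{rad}}

\allowdisplaybreaks

\begin{document}

\title[The sharpened radial Strichartz inequality]{A Short Proof of the
Sharpened Strichartz Inequality for Radial Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Gon\c{c}alves' sharpened Strichartz
inequality for radial data in the plane, with the optimal constant $3/4$. It
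uses only the theorems of Plancherel and Weierstrass and the fact that a
self-adjoint triangular operator is diagonal. By a separate short argument we
obtain an explicit constant in the version of the inequality that involves the
distance to Gaussians.
\end{abstract}

\maketitle

\section{Introduction}

Given $f\in L^2(\R^d)$, let $u=e^{it\Delta}f$ be the solution of
\begin{equation*}
{\rm (SE)}\quad
\begin{cases}
\partial_t u(x,t)=i\Delta u(x,t),\\
u(x,0)=f(x).
\end{cases}
\end{equation*}
Strichartz estimates bound space-time norms of $u$ by the $L^2$ norm of $f$. In
dimension $d=2$ the estimate with equal exponents in space and time has the
sharp form
\begin{equation}\label{strichartz}
\|u\|_{L^4(\R^2\times\R)}\leq \frac{1}{\sqrt2}\,\|f\|_{L^2(\R^2)},
\end{equation}
and its maximizers are exactly the Gaussians. This is due to Foschi \cite{Fo}
and to Hundertmark and Zharnitsky \cite{HZ}. Other proofs can be found in
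\cite{BBCH,Ca}.

Gon\c{c}alves \cite{Gon} showed that, for radial $f$, one can subtract from the
right hand side of \eqref{strichartz} a term that measures how far $f$ is from
being a maximizer. Since then, Gon\c{c}alves and Negro \cite{GN} have proved a
stability estimate for general data, with a constant that is not explicit. The
one-dimensional analogues conjectured in \cite{Gon} have been established by
Gon\c{c}alves and Zagier \cite{GZ} and by Suzuki \cite{Su}. All of these works
rely on orthogonal polynomials or spherical harmonics. Our purpose is to show
that the theorem of \cite{Gon}, even with its best constant, needs neither.

\subsection{Main results}
We write $\Lrad(\R^d)$ for the radial functions in $L^2(\R^d)$, and
$f\otimes f$ for the function $f(x)f(y)$. Unless indicated otherwise, the norm
$\|\cdot\|$, the inner product $\la\cdot,\cdot\ra$ and the distance $\Dist$ are
those of $L^2$. The following is \cite[Theorem 1]{Gon}, where it is proved with
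$4/\pi^2$ in place of $3/4$.

\begin{theorem}\label{thm-main}
If $0\neq f\in\Lrad(\R^2)$ and $u=e^{it\Delta}f$, then
\begin{equation*}
\|u\|_{L^4(\R^2\times\R)}\leq\frac{1}{\sqrt2}\,\|f\|
\bigg[1-\frac34\,\frac{\Dist^2\big(f\otimes f,\Lrad(\R^4)\big)}{\|f\|^4}\bigg]^{1/4}.
\end{equation*}
The constant $3/4$ cannot be increased.
\end{theorem}

Let $\G=\{ce^{-z|x|^2}: c,z\in\C,\ \re z>0\}$ be the set of radial Gaussians on
$\R^2$.

\begin{corollary}\label{cor-gauss}
If $0\neq f\in\Lrad(\R^2)$ and $u=e^{it\Delta}f$, then
\begin{equation*}
\|u\|_{L^4(\R^2\times\R)}\leq\frac{1}{\sqrt2}\,\|f\|
\bigg[1-\frac38\,\frac{\Dist^2(f,\G)}{\|f\|^2}\bigg]^{1/4}.
\end{equation*}
\end{corollary}

\noindent{\bf Remark.} In \cite{Gon} this is obtained, with an unspecified
constant, from a theorem of Christ \cite{Ch} whose proof goes through a
compactness argument. In Section \ref{sec-cor} we prove directly the case of
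Christ's theorem that is needed. We do not claim that $3/8$ is optimal.

\smallskip

As in \cite{Gon}, Theorem \ref{thm-main} is a special case of an estimate in
four variables. Let $\B$ be the closed subspace of $L^2(\R^2\times\R^2)$ formed
by the \emph{biradial} functions, that is, those $g(x,y)$ that depend on $|x|$
and $|y|$ alone.

\begin{theorem}\label{thm-gen}
If $g\in\B$ and $u(x,y,t)$ is the solution of {\rm (SE)} in $\R^4$ with data
$g$, then
\begin{equation}\label{ineq-gen}
4\int_\R\int_{\R^2}|u(x,x,t)|^2\dd x\dd t
\leq \|g\|^2-\frac34\,\Dist^2\big(g,\Lrad(\R^4)\big).
\end{equation}
The constant $3/4$ cannot be increased.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The restriction $u(x,x,t)$ has a pointwise meaning for Schwartz data. It
is defined for all $g\in L^2(\R^4)$ by continuity, as Lemma \ref{lem-HZ}
permits. If $g=f\otimes f$ it equals $(e^{it\Delta}f)(x)^2$. This is clear for
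Schwartz $f$, and follows in general by approximating $f$ and passing to a
subsequence that converges almost everywhere. Hence the inequality in
Theorem \ref{thm-main} is \eqref{ineq-gen} for $g=f\otimes f$.
\item The whole proof of \eqref{ineq-gen} consists of the two lemmas of
Section \ref{sec-prelim} and Steps 1 and 2 of Section \ref{sec-proof}.
\end{enumerate}

\subsection{Relation to earlier proofs}
The proof in \cite{Gon} expands $g$ in Laguerre functions, which produces an
infinite sequence of doubly stochastic matrices. Their spectral gaps are bounded
from below by way of a second sequence of matrices, whose entries are found from
the Laguerre Poisson kernel, a product formula for Bessel functions and a
generating function in three variables. The value $3/4$ was conjectured there.
Gon\c{c}alves and Zagier \cite{GZ} state, omitting the details, that this value
can be reached by the method of their Section 3. That method also starts from
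Laguerre expansions and kernels, and then triangularizes the matrices by means
of generating functions. For coordinatewise even data on $\R^4$, Suzuki
\cite{Su} combines the projection formula of \cite{HZ} with an explicit basis of
spherical harmonics on the $3$-sphere and an integral of Legendre polynomials.
The numbers $\binom{2k}{k}^2 16^{-k}$ that govern our problem appear in his
computation as well.

Our argument joins two known ideas. The first is the formula of Hundertmark and
Zharnitsky \cite{HZ}, which we reprove as Lemma \ref{lem-HZ}. The second comes
from Kac's model in kinetic theory, where Carlen, Carvalho and Loss
\cite[Theorem 3.1]{CCL} diagonalize a family of averaging operators by noting
that they do not raise the degree of a polynomial. The three-particle member of
that family is
\[
G(s)\longmapsto\frac1{2\pi}\int_0^{2\pi}G\big(\sqrt{1-s^2}\,\cos\theta\big)\dd\theta .
\]
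What we add is the observation that, on biradial functions, the left hand side
of \eqref{ineq-gen} is the squared norm of the image of $g$ under this very
operator. After that, the only integral to be evaluated is the mean of
$\cos^2\theta$.

\section{Preliminaries}\label{sec-prelim}

We identify $\R^2$ with $\C$, so that $e^{i\theta}y$ is a rotation of $y$. Let
\[
U(x,y)=\Big(\frac{x+y}{\sqrt2},\frac{x-y}{\sqrt2}\Big),
\qquad
Mg(x,y)=\frac1{2\pi}\int_0^{2\pi}g(x,e^{i\theta}y)\dd\theta .
\]
The map $U$ is an orthogonal involution of $\R^4$, and $M$ is the orthogonal
projection of $L^2(\R^4)$ onto the functions that are radial in $y$. We will
work with the contraction
\[
Ag=M(g\circ U).
\]

\subsection{The Hundertmark--Zharnitsky formula}

\begin{lemma}\label{lem-HZ}
If $g\in L^2(\R^4)$ and $u=e^{it\Delta}g$, then
\[
4\int_\R\int_{\R^2}|u(x,x,t)|^2\dd x\dd t=\|Ag\|^2 .
\]
\end{lemma}

\begin{proof}
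It suffices to treat Schwartz functions $g$. Put $h=g\circ U$ and
$w(x,t)=(e^{it\Delta_y}h)(x,0)$. The Laplacian commutes with $U$, and
$(x,x)=U(\sqrt2x,0)$, so
\[
u(x,x,t)=(e^{it\Delta_x}e^{it\Delta_y}h)(\sqrt2x,0)=(e^{it\Delta_x}w)(\sqrt2x,t).
\]
Since $e^{it\Delta_x}$ is unitary on $L^2(\R^2)$, for every $t$ we have
\begin{equation}\label{x-integral}
\int_{\R^2}|u(x,x,t)|^2\dd x=\frac12\int_{\R^2}|w(x,t)|^2\dd x .
\end{equation}
For $t\neq0$, the Schr\"odinger kernel in the plane and polar coordinates with
$\rho=|y|^2$ give
\[
w(x,t)=\frac1{4\pi it}\int_{\R^2}e^{i|y|^2/(4t)}h(x,y)\dd y
=\frac1{4it}\int_0^\infty e^{i\rho/(4t)}Ag(x,\sqrt\rho)\dd\rho .
\]
Substituting $\tau=1/(4t)$ and applying Plancherel's theorem, we get
\begin{align*}
\int_\R|w(x,t)|^2\dd t
&=\frac14\int_\R\bigg|\int_0^\infty e^{i\rho\tau}Ag(x,\sqrt\rho)\dd\rho\bigg|^2\dd\tau\\
&=\frac\pi2\int_0^\infty|Ag(x,\sqrt\rho)|^2\dd\rho
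=\frac12\int_{\R^2}|Ag(x,y)|^2\dd y .
\end{align*}
Now integrate in $x$ and use \eqref{x-integral}.
\end{proof}

\subsection{Biradial functions}
A function is biradial exactly when it is a function of the two quantities
\[
r=|x|^2+|y|^2\in(0,\infty),\qquad s=\frac{|x|^2-|y|^2}{|x|^2+|y|^2}\in[-1,1].
\]

\begin{lemma}\label{lem-A}
If $g=G(r,s)\in\B$, then
\begin{equation}\label{A-formula}
Ag=\frac1{2\pi}\int_0^{2\pi}G\big(r,\sqrt{1-s^2}\,\cos\theta\big)\dd\theta .
\end{equation}
In particular $A$ maps $\B$ into itself. Moreover, $A$ is self-adjoint on $\B$.
\end{lemma}

\begin{proof}
We have $r\circ U=r$ and
\[
s\circ U=\frac{2\,x\cdot y}{r}=\frac{2|x||y|}{r}\cos\theta=\sqrt{1-s^2}\,\cos\theta,
\]
where $\theta$ is the angle between $x$ and $y$. The operator $M$ averages over
this angle, which proves \eqref{A-formula}. If $g,h\in\B$, then $Mg=g$ and
$Mh=h$, and therefore
\[
\la Ag,h\ra=\la g\circ U,h\ra=\la g,h\circ U\ra=\la g,Ah\ra. \qedhere
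\]
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-gen}}\label{sec-proof}

\noindent{\bf Step 1.} We diagonalize $A$ on $\B$. Let $V_n$ be the closed span
of the functions $\phi\,s^k$ with $\phi\in\Lrad(\R^4)$ and $0\leq k\leq n$, and
let $V_{-1}=\{0\}$. The union of the $V_n$ is dense in $\B$. Indeed, the
functions $G(r,s)$ with $G$ continuous and compactly supported are dense. If
such a $G$ vanishes for $r>R$, then by Weierstrass' theorem it is a uniform
limit of functions $\mathbf 1_{\{r\leq R\}}\,p(r,s)$ with $p$ a polynomial.
Thus
\[
\B=\bigoplus_{n\geq0}W_n,\qquad\text{where } W_n=V_n\cap V_{n-1}^\perp
\quad\text{and}\quad W_0=\Lrad(\R^4).
\]

By \eqref{A-formula},
\begin{equation}\label{monomials}
A(\phi\,s^n)=c_n\,\phi\,(1-s^2)^{n/2},\qquad
c_n=\frac1{2\pi}\int_0^{2\pi}\cos^n\theta\dd\theta .
\end{equation}
As $c_n=0$ for odd $n$, the right hand side is always $\phi$ times a polynomial
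in $s$ of degree at most $n$. The coefficient of $s^n$ in this polynomial is the
real number $\lambda_n=i^nc_n$. Hence
\[
AV_n\subset V_n\qquad\text{and}\qquad (A-\lambda_n)V_n\subset V_{n-1}
\qquad\text{for all }n\geq0.
\]
Let $h\in W_n$. Then $(A-\lambda_n)h$ lies in $V_{n-1}$. It is also orthogonal
to $V_{n-1}$, because $h$ is, and $A-\lambda_n$ is self-adjoint and preserves
$V_{n-1}$. So it vanishes, and we have shown that
\[
Ah=\lambda_nh\qquad\text{for all }h\in W_n .
\]

\smallskip
\noindent{\bf Step 2.} We have $\lambda_0=1$, $\lambda_1=0$ and
$|\lambda_n|\leq c_2=1/2$ for $n\geq2$. Write $g=\sum_{n\geq0}g_n$ with
$g_n\in W_n$. Then
\begin{equation}\label{deficit}
\|g\|^2-\|Ag\|^2=\sum_{n\geq1}(1-\lambda_n^2)\|g_n\|^2
\geq\frac34\sum_{n\geq1}\|g_n\|^2=\frac34\Dist^2\big(g,\Lrad(\R^4)\big).
\end{equation}
By Lemma \ref{lem-HZ} this is \eqref{ineq-gen}. Taking $g=f\otimes f$ gives the
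inequality in Theorem \ref{thm-main}.

\smallskip
\noindent{\bf Step 3.} It remains to check that $3/4$ is optimal. Let
$\psi=\frac16r^2e^{-r}(3s^2-1)$. From \eqref{monomials} we find
$A\psi=-\psi/2$. Since $\lambda_n=-1/2$ only for $n=2$, we have $\psi\in W_2$,
and so $g=\psi$ gives equality in \eqref{ineq-gen}.

For Theorem \ref{thm-main} take $f=(1+\varepsilon|x|^4)e^{-|x|^2}$ with
$\varepsilon\to0$. Because $|x|^4+|y|^4=r^2(1+s^2)/2$, we have in $L^2(\R^4)$
\[
g=f\otimes f=\big(1+\tfrac23\varepsilon r^2\big)e^{-r}+\varepsilon\psi+O(\varepsilon^2).
\]
The first term lies in $W_0$. Therefore
$\Dist^2(g,\Lrad(\R^4))=\varepsilon^2\|\psi\|^2+O(\varepsilon^3)$, while the
identity in \eqref{deficit} gives
$\|g\|^2-\|Ag\|^2=\frac34\varepsilon^2\|\psi\|^2+O(\varepsilon^3)$. The ratio
tends to $3/4$. \qed

\section{Proof of Corollary \ref{cor-gauss}}\label{sec-cor}

This section is independent of the previous two. The corollary follows at once
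from Theorem \ref{thm-main} and the next lemma, which is an explicit form of the
estimate of Christ \cite[Theorem 1.1]{Ch} for a radial function on the plane.

\begin{lemma}\label{lem-gauss}
For every $f\in\Lrad(\R^2)$,
\[
\Dist^2\big(f\otimes f,\Lrad(\R^4)\big)\geq\frac12\,\|f\|^2\Dist^2(f,\G).
\]
\end{lemma}

The proof borrows two classical devices. One is the commutation relation between
a Hankel kernel and the backward shift (see \cite{Pe}). The other is Hersch's
normalization of a center of mass by a conformal map \cite{He}.

\begin{proof}
Assume $\|f\|=1$ and write $f(x)=F(\pi|x|^2)$. This substitution identifies
$\Lrad(\R^2)$ isometrically with $L^2(0,\infty)$, and $\B$ with
$L^2((0,\infty)^2)$. The Gaussians become the multiples of $e_z(a)=e^{-za}$ with
$\re z>0$, and the radial functions on $\R^4$ become the functions of the form
$H(a+b)$.

\smallskip
\noindent{\bf Step 1.} For $\re z>0$ define an operator $T_z$ on $L^2(0,\infty)$
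by
\[
T_zF=F-2(\re z)\Phi,\qquad \Phi(a)=\int_0^\infty e^{-\bar zc}F(a+c)\dd c .
\]
Here $\Phi\in L^2$ by Minkowski's inequality, and $\Phi'=\bar z\Phi-F\in L^2$,
so $\Phi$ vanishes at infinity. From $F=\bar z\Phi-\Phi'$ and
$T_zF=-z\Phi-\Phi'$ we get
\[
|F|^2-|T_zF|^2=-2(\re z)\big(|\Phi|^2\big)' .
\]
We integrate, noting that $\Phi(0)=\la F,e_z\ra$ and $\|e_z\|^{-2}=2\re z$, and
obtain
\begin{equation}\label{T-norm}
\|T_zF\|^2=\|F\|^2-\frac{|\la F,e_z\ra|^2}{\|e_z\|^2}=\Dist^2(F,\C e_z).
\end{equation}
This holds for every $F\in L^2(0,\infty)$. In particular $\|T_z\|\leq1$.

\smallskip
\noindent{\bf Step 2.} We claim that $\la T_zF,F\ra=0$ for some $z$. Extend $F$
by zero to $\R$ and let $\widehat F(\xi)=(2\pi)^{-1/2}\int F(a)e^{-ia\xi}\dd a$.
The formula for $\Phi$ then makes sense on $\R$, and
$\widehat\Phi(\xi)=\widehat F(\xi)/(\bar z-i\xi)$. By Plancherel's theorem,
\[
\Theta(z):=-\frac{\bar z+1}{z+1}\,\la T_zF,F\ra
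=\int_\R\frac{\bar z+1}{z+1}\cdot\frac{z+i\xi}{\bar z-i\xi}\;|\widehat F(\xi)|^2\dd\xi .
\]
The factor multiplying $|\widehat F|^2$ has modulus one. It tends to $1$ as
$z\to\infty$. As $z\to i\tau$ with $\tau\in\R$, it tends to
$(i\tau-1)/(i\tau+1)$ for every $\xi\neq-\tau$. By dominated convergence,
$\Theta$, viewed as a function of $\zeta=(z-1)/(z+1)$, extends continuously to
the closed unit disk and equals $\zeta$ on the unit circle. If $\Theta$ had no
zero in the open disk, then $\Theta/|\Theta|$ would retract the closed disk onto
its boundary, which is impossible. This proves the claim.

\smallskip
\noindent{\bf Step 3.} Fix such a $z$ and let $D=T_z\otimes I-I\otimes T_z$, so
that $\|D\|\leq2$. Explicitly,
\[
DK(a,b)=2(\re z)\int_0^\infty e^{-\bar zc}\big[K(a,b+c)-K(a+c,b)\big]\dd c .
\]
Thus $DK=0$ whenever $K\in L^2((0,\infty)^2)$ has the form $H(a+b)$. By Step 2,
the functions $T_zF\otimes F$ and $F\otimes T_zF$ are orthogonal. Using
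\eqref{T-norm}, we conclude that for every such $K$
\[
2\Dist^2(f,\G)\leq2\|T_zF\|^2=\|D(F\otimes F)\|^2
=\|D(F\otimes F-K)\|^2\leq4\|F\otimes F-K\|^2 .
\]
Taking the infimum over $K$ proves the lemma.
\end{proof}

\section{Concluding Remarks}

\subsection{The deficit}
Since $c_{2k}=\binom{2k}{k}4^{-k}$, Section \ref{sec-proof} gives the exact
formula
\[
4\int_\R\int_{\R^2}|u(x,x,t)|^2\dd x\dd t
=\sum_{k\geq0}\frac1{16^{k}}\binom{2k}{k}^2\|g_{2k}\|^2
\]
for all $g\in\B$. In particular, equality holds in \eqref{ineq-gen} if and only
if $g\in W_0\oplus W_2$.

\subsection{The Laguerre matrices}
The same computation gives the spectra of the matrices $\Q_S$ studied in
\cite{Gon}. Let $L_n$ be the Laguerre polynomials, let
$\Psi_n(x)=L_n(2\pi|x|^2)e^{-\pi|x|^2}$, and let $E_S$ be the span of the
orthonormal functions $2\,\Psi_a\otimes\Psi_b$ with $a+b=S$. By
\cite[Theorem 6]{Gon}, $\Q_S$ represents the left hand side of \eqref{ineq-gen}
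on $E_S$ in this basis.

Let $P_S$ be the span of the functions $r^js^ke^{-\pi r}$ with
$0\leq k\leq j\leq S$. It consists of $e^{-\pi r}$ times the polynomials in
$|x|^2$ and $|y|^2$ of degree at most $S$, so $E_S=P_S\cap P_{S-1}^\perp$. By
\eqref{monomials}, $A$ preserves each $P_S$, and hence, being self-adjoint, each
$E_S$. On $E_S\cong P_S/P_{S-1}$ it is triangular in the basis
$r^Ss^ke^{-\pi r}$, $0\leq k\leq S$, with diagonal $\lambda_0,\dots,\lambda_S$.
By Lemma \ref{lem-HZ}, $\Q_S$ is the matrix of $A^2$ on $E_S$. Its eigenvalues
are therefore $\binom{2k}{k}^216^{-k}$ for $0\leq k\leq S/2$, each of them
simple, together with $0$, which has multiplicity $\lceil S/2\rceil$. This is
the statement of \cite[Conjecture 4]{Gon}.

\end{document}
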